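\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}(\mathfrak{g})}
\newcommand{\EntSp}{\mathrm{EntSp}}
\newcommand{\KL}[2]{D\left(#1\,\|\,#2\right)}

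\begin{document}

\title{Gaussian fields and the Furstenberg entropy spectra\\ of $SL(d,\R)$ and its lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brieussel and Zheng which lists the Furstenberg entropies of the ergodic stationary actions of $SL(d,\R)$ and of its lattices. The constraints come from a direct form of the stabiliser argument of Nevo and Zimmer. The permitted values are realised by observing a boundary point through Gaussian noise, in a model whose entropy can be computed exactly.
\end{abstract}

\section{Introduction}

Let $S$ be a locally compact second countable group and $\mu$ a probability measure on $S$. An $(S,\mu)$-stationary system is a standard Borel $S$-space $X$ with a quasi-invariant probability measure $\nu$ such that $\mu*\nu=\nu$. The failure of $\nu$ to be invariant is quantified by the Furstenberg entropy \cite{Fur63b},
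\[
h_\mu(X,\nu)=-\int_S\int_X\log\frac{dg^{-1}\nu}{d\nu}(x)\,d\nu(x)\,d\mu(g).
\]

\begin{definition}
The \emph{entropy spectrum} $\EntSp(S,\mu)$ is the set of numbers $h_\mu(X,\nu)$, where $(X,\nu)$ runs over the ergodic $(S,\mu)$-stationary systems.
\end{definition}

For simple Lie groups of higher rank, the work of Nevo and Zimmer \cite{NZ99,NZ00,NZ02} relates stationary systems to flag varieties and so restricts the spectrum. For the simple random walk on a free group, Bowen \cite{Bow14} showed that the spectrum is a whole interval. Brieussel and Zheng \cite{BZ23} extended both lines of work and computed the spectra of $SL(d,\R)$ and its lattices. This article gives a short proof of their result, stated below as Theorem~\ref{thm:main}.

Throughout, $G=SL(d,\R)$ with $d\ge2$, and $P$ is the subgroup of upper triangular matrices. A probability measure on $G$ is of class $B_\infty$ if it has a bounded density and its support is compact and generates $G$ as a semigroup. We work under the hypotheses of \cite{BZ23}.

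\begin{assumption}\label{ass}
One of the following holds.
\begin{itemize}
\item[(a)] $S=G$ and $\mu$ is of class $B_\infty$.
\item[(b)] $S$ is a lattice in $G$, and $\mu$ has finite Shannon entropy and is a Furstenberg discretisation \cite{Fur71} of a measure $\mu'$ of class $B_\infty$. That is, $\mu$ is non-degenerate, and the Poisson boundary of $(S,\mu)$ is $G/P$ with its $\mu'$-stationary measure.
\end{itemize}
\end{assumption}

\subsection{Constraints on entropy values}

\begin{notation}
Let $\Delta=\{1,\dots,d-1\}$, and let $V_j\subseteq\R^d$ be the span of the first $j$ basis vectors. For $I\subseteq\Delta$, let $P_I$ be the stabiliser of the subspaces $V_j$, $j\in\Delta\setminus I$. Write $\nu_I$ for the $\mu$-stationary measure on $G/P_I$ and $h_I=h_\mu(G/P_I,\nu_I)$. Finally put
\[
\ff(I)=\{i\in I:\ i-1\in I\text{ or }i+1\in I\}.
\]
Thus $\ff(I)$ is obtained from $I$ by discarding the rank one factors of the Levi subgroup of $P_I$.
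\end{notation}

Each stationary system has a boundary map $\beta:G/P\to\cP(X)$, with values in the probability measures on $X$; see Subsection~\ref{sub:boundary}.

\begin{theorem}\label{thm:structure}
Under Assumption~\ref{ass}, let $(X,\nu)$ be an ergodic $(S,\mu)$-stationary system. There is $I\subseteq\Delta$ such that $(G/P_I,\nu_I)$ is a factor of $(X,\nu)$ and $\beta$ factors through $G/P_{\ff(I)}$. Consequently $h_I\le h_\mu(X,\nu)\le h_{\ff(I)}$.
\end{theorem}

This refinement of the projective factor theorem of \cite{NZ02} is due to Brieussel and Zheng \cite[Theorems 1.3 and 1.6]{BZ23}. They start from the maximal projective factor $G/Q$ and rerun the Nevo--Zimmer argument, with its three cases, for an action of $Q$.

Our ingredients also come from \cite{NZ02}: averages along a singular diagonal element, the Mautner phenomenon (here in the form of Hopf's argument), and the Lie algebras of stabilisers. Lattices are handled by induction to $G$, as in \cite{BH21,BBHP22}. Other developments of the Nevo--Zimmer method can be found in \cite{BBH23,GMSY26}. The simplification is to attach one Lie algebra to each simple root and to \emph{define} $P_I$ as their common normaliser. The invariance under $P_{\ff(I)}$ then follows from the simplicity of $\mathfrak{sl}(3,\R)$. No cases are distinguished, and the Nevo--Zimmer theorem is not assumed.

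\subsection{Realising the permitted values}

\begin{theorem}\label{thm:realisation}
Under Assumption~\ref{ass}, let $I\subseteq\Delta$, $i\in I\setminus\ff(I)$ and $I'=I\setminus\{i\}$. For every $t\in(0,1)$, the system $(X_t,\eta_t)$ constructed in Subsection~\ref{sub:construction} is an ergodic $(S,\mu)$-stationary system, and
\[
h_\mu(X_t,\eta_t)=(1-t)\,h_I+t\,h_{I'}.
\]
\end{theorem}

The two theorems combine to give the main result.

\begin{theorem}[{\cite[Theorem 1.8]{BZ23}}]\label{thm:main}
Under Assumption~\ref{ass},
\[
\EntSp(S,\mu)=\bigcup_{I\subseteq\{1,\dots,d-1\}}\left[h_\mu(G/P_I,\nu_I),\ h_\mu(G/P_{\ff(I)},\nu_{\ff(I)})\right].
\]
\end{theorem}

In \cite{BZ23} the intervals are filled by Poisson bundles over stationary random subgroups, induced from Bowen's random subgroups of a free group. Their entropy is not computed but is shown to vary continuously. This needs entropy formulae for the bundles, an identification of their fibres, and two separate semi-continuity arguments. The continuity method is pursued further in \cite{BO26}.

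The formula of Theorem~\ref{thm:realisation} replaces all of these steps. When $d=2$, a point of $X_t$ is the harmonic function
\[
z\mapsto\xi(z)-\sqrt{2t}\,\log|1-z\bar b|
\]
on the unit disc. Here $b$ is a point of the circle drawn from the stationary measure, and $\xi$ is an independent Gaussian field whose law is conformally invariant modulo constants. For $t<1$ the law of this function is absolutely continuous with respect to the law of $\xi$. So its entropy can be computed from the Radon--Nikodym cocycle of a Gaussian measure, which on average is $t$ times that of the circle.

The Gaussian tools are known. The action is a nonsingular Gaussian action in the sense of Arano, Isono and Marrakchi \cite{AIM21}, whose study of phase transitions for groups acting on trees is the closest precedent. Its formula is a change of coordinates of the kind used in Liouville quantum gravity \cite{DS11}. The absolute continuity for $t<1$ is the non-degeneracy of Kahane's subcritical multiplicative chaos \cite{Kah85}, in Shamov's formulation by randomised shifts \cite{Sha16}. We prove the version we need by the rooted measure method of \cite{LPP95,Ber17}. What appears to be new is the use of these shifts to produce \emph{stationary} measures, and the resulting entropy formula.

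\subsection{Organisation of the article}

Section~\ref{sec:prelim} states the classical results that we use. Part~I consists of Section~\ref{sec:structure} and proves Theorem~\ref{thm:structure}. Part~II is independent of Part~I: Section~\ref{sec:gauss} studies the Gaussian field, and Section~\ref{sec:realisation} proves Theorems~\ref{thm:realisation} and~\ref{thm:main}. No statement of \cite{BZ23} is used. That paper also contains structure theorems for other semisimple groups and a realisation theorem for free groups, which we do not reprove.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic subgroups}

Let $K=SO(d)$, so that $G=KP$, and let $m_I$ be the unique $K$-invariant probability measure on $G/P_I$. Let $\mathfrak g=\mathfrak{sl}(d,\R)$, and let $E_{jl}$ be the elementary matrices. For $i\in\Delta$, let $L_i$ be the copy of $SL(2,\R)$ in rows and columns $i,i+1$, with Lie algebra $\mathfrak l_i$.

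The group $P_I$ is generated by $P$ and the $L_i$, $i\in I$. Every subgroup of $G$ containing $P$ is one of the $P_I$ \cite[Ch.~IV, \S2]{Bou68}. The base point is the only $P$-fixed point of $G/P_I$, because the $V_j$ are the only $P$-invariant subspaces of $\R^d$.

We use Moore's theorem \cite[\S2.2]{Zim84} in the following form. If $S$ is a lattice in $G$, then every element of $G$ with unbounded powers acts ergodically on $S\backslash G$, and $S$ acts ergodically on each $(G/P_I,m_I)$. Both statements are trivial for $S=G$.

\subsection{The boundary map}\label{sub:boundary}

In both cases of Assumption~\ref{ass}, the Poisson boundary of $(S,\mu)$ is $(G/P,\nu_\emptyset)$. The measure $\nu_\emptyset$ is equivalent to $m_\emptyset$ and is stationary for some measure $\mu'$ of class $B_\infty$, and $\nu_I$ is its image in $G/P_I$ \cite{Fur63a,Fur63b}.

The measure $\mu'$ is bounded by a multiple of the Haar measure restricted to a compact left $K$-invariant set. The convolution of this restriction with $\nu_I$ is finite and $K$-invariant. As $\nu_I=\mu'*\nu_I$, there is a constant $C$ with
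\begin{equation}\label{eq:bounded}
\nu_I\le C\,m_I\qquad\text{for all }I\subseteq\Delta.
\end{equation}

Every stationary system $(X,\nu)$ is isomorphic to one in which $X$ is compact metrisable and the action is continuous \cite{Var63}. For such a model there is an essentially unique measurable $S$-equivariant map $\beta:G/P\to\cP(X)$ with
\begin{equation}\label{eq:barycentre}
\nu=\int_{G/P}\beta\,d\nu_\emptyset ;
\end{equation}
see \cite{Fur63b} and \cite[Theorem 2.16]{BS06}. We choose $\beta$ to be equivariant at every point of an $S$-invariant conull set \cite[Appendix B]{Zim84}. When $S=G$, this set is all of $G/P$.

\subsection{Furstenberg entropy}

The relative entropy of two probability measures is $\KL{\nu}{\pi}=\int\log\frac{d\nu}{d\pi}\,d\nu$ if $\nu\ll\pi$, and is $+\infty$ otherwise. It does not increase when the same Markov kernel is applied to both measures. On a Polish space it is lower semi-continuous for weak convergence \cite[Lemma 1.4.3]{DE97}.

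We have $h_\mu(X,\nu)=\int\KL{g\nu}{\nu}\,d\mu(g)$. Hence, if $(X',\nu')$ is stationary and $\kappa:X'\to\cP(X)$ is equivariant, then
\begin{equation}\label{eq:monotone}
h_\mu\Big(X,\int\kappa\,d\nu'\Big)\le h_\mu(X',\nu').
\end{equation}
This applies in particular to factor maps.

For a quasi-invariant probability measure $\pi$, write $\sigma_\pi(g,x)=-\log\frac{dg^{-1}\pi}{d\pi}(x)$. The next lemma is a form of Furstenberg's observation that entropy depends only on the cohomology class of this cocycle \cite[Lemma 8.9]{Fur63b}.

\begin{lemma}\label{lem:cocycle}
Let $(X,\nu)$ be a stationary system and $\pi$ a quasi-invariant probability measure on $X$ with $\KL{\nu}{\pi}<\infty$. Suppose that $\sigma_\pi(g,\cdot)\in L^1(\nu)$ for each $g\in S$, and put $c(g)=\int\sigma_\pi(g,x)\,d\nu(x)$. Then $h_\mu(X,\nu)$ is finite if and only if $c\in L^1(\mu)$, and in that case $h_\mu(X,\nu)=\int c\,d\mu$.
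\end{lemma}

\begin{proof}
Let $\phi=d\nu/d\pi$, so that $\log\phi\in L^1(\nu)$. By stationarity, $\log\phi(x)-\log\phi(gx)$ is $\mu\otimes\nu$-integrable, with integral zero. For each $g$ and $\nu$-a.e.\ $x$,
\[
-\log\frac{dg^{-1}\nu}{d\nu}(x)=\sigma_\pi(g,x)+\log\phi(x)-\log\phi(gx).
\]
Integrating in $x$ shows that $\KL{g\nu}{\nu}-c(g)$ is $\mu$-integrable, with integral zero.
\end{proof}

By \eqref{eq:bounded}, the lemma applies to $\nu_I$ and $m_I$. Write $\sigma_I=\sigma_{m_I}$, which is continuous on $G\times G/P_I$, and $c_I(g)=\int\sigma_I(g,\cdot)\,d\nu_I$. In case (a) of Assumption~\ref{ass}, $c_I$ is bounded on the support of $\mu$. In case (b), the inequality $\mu(g)\,g\nu_I\le\nu_I$ gives $\KL{g\nu_I}{\nu_I}\le-\log\mu(g)$, so $h_I$ is at most the Shannon entropy of $\mu$. In both cases,
\begin{equation}\label{eq:hI}
c_I\in L^1(\mu)\qquad\text{and}\qquad h_I=\int c_I\,d\mu .
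\end{equation}

\bigskip
\begin{center}\textsc{Part I: Constraints on the spectrum}\end{center}

\section{Projective factors from stabilisers}\label{sec:structure}

Let $\Gr$ be the compact space of all linear subspaces of $\mathfrak g$, with the adjoint action of $G$.

\subsection{A Lie algebra for each simple root}

\begin{proposition}\label{prop:algebra}
Let $G$ act continuously on a locally compact second countable space $Y$, let $\lambda$ be a $P$-invariant probability measure on $Y$, and let $i\in\Delta$. There is a Borel map $\mathfrak h_i:Y\to\Gr$, defined and $G$-equivariant at every point, such that:
\begin{itemize}
\item[(i)] for $\lambda$-a.e.\ $y$, the space $\mathfrak h_i(y)$ contains $E_{j,j+1}$ for all $j\in\Delta\setminus\{i\}$;
\item[(ii)] if $\mathfrak l_i\subseteq\mathfrak h_i(y)$ for $\lambda$-a.e.\ $y$, then $L_i$ preserves $\lambda$.
\end{itemize}
\end{proposition}

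\begin{proof}
Choose $s=\mathrm{diag}(s_1,\dots,s_d)\in G$ with $s_1>\dots>s_i=s_{i+1}>\dots>s_d>0$. Let $Z\supseteq L_i$ be its centraliser, $U$ the unipotent radical of $P_{\{i\}}$, and $\bar U$ the transpose of $U$. Multiplication identifies $\bar U\times Z\times U$ with an open conull subset of $G$, and $Z$ normalises $U$. For $u\in U$ and $\bar u\in\bar U$, both $s^{-n}us^{n}$ and $s^{n}\bar us^{-n}$ tend to $e$ as $n\to+\infty$.

\emph{Averages.} For real $f\in C_c(Y)$ and $y\in Y$, put
\[
f^{\pm}(y)=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f(s^{\pm n}y),\qquad f_z(y)=f(zy)\quad(z\in Z).
\]
Since $\sup_y|f(gy)-f(y)|\to0$ as $g\to e$, we have for every $y$
\[
f^+(\bar uy)=f^+(y),\qquad f^-(uy)=f^-(y),\qquad f^+(zy)=(f_z)^+(y).
\]
By Birkhoff's theorem, $f^+=f^-$ holds $\lambda$-a.e.\ and $\int f^+d\lambda=\int f\,d\lambda$. As $U$ preserves $\lambda$, it follows that for each $u\in U$ we have $f^+(uy)=f^+(y)$ for $\lambda$-a.e.\ $y$. Apply this to $f_z$. For each $g=\bar uzu$ we obtain
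\begin{equation}\label{eq:hopf}
f^+(gy)=(f_z)^+(y)\ \text{ for $\lambda$-a.e.\ }y,\qquad\text{hence}\qquad\int f^+(gy)\,d\lambda(y)=\int f(zy)\,d\lambda(y).
\end{equation}

\emph{Definition of $\mathfrak h_i$.} Fix a countable set $\mathcal F\subset C_c(Y)$ that is dense for the uniform norm. The group $G$ acts continuously by right translations on the Polish space $L^1_{\rm loc}(G)^{\mathcal F}$. The map
\[
\Phi:Y\to L^1_{\rm loc}(G)^{\mathcal F},\qquad\Phi(y)=\big(g\mapsto f^+(gy)\big)_{f\in\mathcal F},
\]
is Borel and is equivariant at every point. Let $\mathfrak h_i(y)$ be the Lie algebra of the stabiliser of $\Phi(y)$. Then $\mathfrak h_i$ is equivariant.

It is also Borel. Indeed, the pairs $(\varphi,W)\in L^1_{\rm loc}(G)^{\mathcal F}\times\Gr$ such that $\exp W$ fixes $\varphi$ form a closed set. Since $\Gr$ is compact, the dimension of the stabiliser of $\varphi$ is upper semi-continuous, and its Lie algebra is continuous on each set where this dimension is constant.

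\emph{Proof of (i).} Let $u_0\in U$. The elements $g=\bar uzu$ and $gu_0$ have the same component $z$. By \eqref{eq:hopf} and Fubini's theorem, $u_0$ fixes $\Phi(y)$ for $\lambda$-a.e.\ $y$. Letting $u_0$ run over a countable dense set, we see that $U$ fixes $\Phi(y)$ for $\lambda$-a.e.\ $y$. The Lie algebra of $U$ contains $E_{j,j+1}$ for $j\ne i$.

\emph{Proof of (ii).} The hypothesis says that the connected group $L_i$ fixes $\Phi(y)$ for $\lambda$-a.e.\ $y$. Let $l\in L_i$ and $f\in\mathcal F$. By Fubini's theorem, $\int f^+(gly)\,d\lambda=\int f^+(gy)\,d\lambda$ for a.e.\ $g=\bar uzu$. Since $gl=\bar u(zl)(l^{-1}ul)$, formula \eqref{eq:hopf} turns this into
\[
\int f(zly)\,d\lambda(y)=\int f(zy)\,d\lambda(y)
\]
for a dense set of $z\in Z$. By continuity this holds for $z=e$. Hence $l\lambda=\lambda$.
\end{proof}

\subsection{Invariant measures on the Grassmannian}

The following is a standard consequence of recurrence.

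\begin{lemma}\label{lem:fixed}
A $P$-invariant probability measure on $\Gr$ is concentrated on the $P$-fixed points.
\end{lemma}

\begin{proof}
Let $A\in\mathfrak g$ be diagonal or strictly upper triangular, and let $W\in\Gr$. The Pl\"ucker vector of $\exp(rA)W$ is a finite sum of the form $\sum_j e^{c_jr}v_j$ with $c_j$ real, or of the form $\sum_j r^jv_j$. So $\exp(rA)W$ converges as $r\to+\infty$, and the limit is fixed by the flow. By Poincar\'e recurrence, almost every $W$ equals this limit.

Letting $A$ run over a basis of the Lie algebra of $P$, we find that almost every $W$ is fixed by the identity component of $P$. Such a $W$ is a sum of weight spaces $\R E_{jl}$ and of a space of diagonal matrices. It is therefore fixed by all diagonal elements of $G$, and so by $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Take a compact model of $(X,\nu)$. Let $Y=S\backslash(G\times X)$ be the quotient by the diagonal action, on which $G$ acts by $q[g,x]=[gq^{-1},x]$. When $S=G$, this is just $X$.

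Let $\lambda$ be the law of $[g,x]$, where $Sg$ is drawn from the invariant probability measure on $S\backslash G$ and then $x$ is drawn from $\beta(gP)$. This is well defined because $\beta$ is equivariant. For $q\in G$, the measure $q\lambda$ has the same description with $\beta(gqP)$ in place of $\beta(gP)$. By uniqueness of disintegration over $S\backslash G$,
\begin{equation}\label{eq:invariance}
q\lambda=\lambda\quad\Longleftrightarrow\quad\beta(gqP)=\beta(gP)\ \text{ for a.e.\ }g\in G.
\end{equation}
In particular $\lambda$ is $P$-invariant, so Proposition~\ref{prop:algebra} applies.

\emph{The projective factor.} Let $\cG=\Gr^{\Delta}$, and let $\cG^P$ be its compact set of $P$-fixed points. Put $\Psi=(\mathfrak h_i)_{i\in\Delta}:Y\to\cG$ and $\psi(x)=\Psi([e,x])$. Then $\psi:X\to\cG$ is $S$-equivariant and $\Psi([g,x])=g^{-1}\psi(x)$. Lemma~\ref{lem:fixed}, applied to each coordinate of $\Psi_*\lambda$, gives
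\begin{equation}\label{eq:fixed}
g^{-1}\psi(x)\in\cG^P\qquad\text{for a.e.\ $g\in G$ and $\beta(gP)$-a.e.\ }x.
\end{equation}

Since $\nu_\emptyset$ is equivalent to $m_\emptyset$, it follows from \eqref{eq:barycentre} that $\psi_*\nu$ is carried by $G\cG^P=K\cG^P$. In this compact set the $G$-orbits are the $K$-orbits, so the orbit space is compact metrisable. By ergodicity, $\psi_*\nu$ is carried by a single orbit $G\mathfrak w$, with $\mathfrak w=(\mathfrak w_i)_{i\in\Delta}\in\cG^P$.

The stabiliser of $\mathfrak w$ contains $P$, so it equals $P_I$ for some $I$. Then $\mathfrak w$ is the only $P$-fixed point of $G\mathfrak w\cong G/P_I$, and \eqref{eq:fixed} improves to $g^{-1}\psi(x)=\mathfrak w$. This has two consequences. First, $\psi$ is a factor map onto $(G/P_I,\nu_I)$. Second, $\mathfrak h_i(y)=\mathfrak w_i$ for $\lambda$-a.e.\ $y$ and every $i$.

\emph{Invariance under $P_{\ff(I)}$.} Let $i\in\ff(I)$, and choose $j\in I$ with $|i-j|=1$. The algebras $\mathfrak l_i$ and $\mathfrak l_j$ generate a copy $\mathfrak s$ of $\mathfrak{sl}(3,\R)$ inside the Lie algebra of $P_I$. As $P_I$ fixes $\mathfrak w_i$, the space $\mathfrak w_i\cap\mathfrak s$ is an ideal of $\mathfrak s$. It contains $E_{j,j+1}$ by Proposition~\ref{prop:algebra}(i), so it is all of $\mathfrak s$. By Proposition~\ref{prop:algebra}(ii), $L_i$ preserves $\lambda$.

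Hence $P_{\ff(I)}$ preserves $\lambda$. By \eqref{eq:invariance} and Fubini's theorem, $\beta$ factors through $G/P_{\ff(I)}$ almost everywhere.

Finally, \eqref{eq:monotone} applied to $\psi$ and to $\beta$ gives $h_I\le h_\mu(X,\nu)\le h_{\ff(I)}$. \qed

\bigskip
\begin{center}\textsc{Part II: Realisation by Gaussian fields}\end{center}

\section{A Gaussian field on the disc}\label{sec:gauss}

Fix $t\in(0,1)$ and put $a=\sqrt{2t}$. Let $\D$ be the open unit disc, and let $\T$ be the unit circle with normalised Lebesgue measure $\omega$. Let $\cM$ be the group of conformal and anticonformal automorphisms of $\D$. If $g\in\cM$ and $w=g0$, then $g\omega$ is the harmonic measure $\omega_w$, with density
\[
\frac{d\omega_w}{d\omega}(b)=\frac{1-|w|^2}{|1-w\bar b|^2}.
\]

\subsection{An equivariant family of Gaussian measures}

Let $\cH$ be the Polish space of real harmonic functions on $\D$ that vanish at $0$, with the topology of locally uniform convergence. The group $\cM$ acts linearly on $\cH$ by $(T_gx)(z)=x(g^{-1}z)-x(g^{-1}0)$. For $z\in\D$ and $w\in\overline\D$, put
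\[
k_w(z)=k(z,w)=-\log|1-z\bar w| .
\]
The map $w\mapsto k_w$ is continuous from $\overline\D$ to $\cH$, and $k_0=0$. Let
\[
\xi(z)=\mathrm{Re}\sum_{n\ge1}\frac{\xi_n\,z^n}{\sqrt n},
\]
where the real and imaginary parts of the $\xi_n$ are independent standard normal variables. Then $\xi$ is a centred Gaussian element of $\cH$, with $\E[\xi(z)\xi(w)]=k(z,w)$.

The classical identity $|1-g(z)\overline{g(w)}|^2=|g'(z)|\,|g'(w)|\,|1-z\bar w|^2$ holds for all $g\in\cM$, where $|g'|$ is the conformal dilation. It shows that
\[
k(z,w)-k(z,w')-k(z',w)+k(z',w')
\]
is unchanged when $g$ is applied to all four points. As $k$ vanishes when either argument is $0$, we deduce two facts:
\begin{itemize}
\item $T_g\xi$ has covariance $k$, and so has the same law as $\xi$;
\item $T_gk_w=k_{gw}-k_{g0}$ for all $w\in\overline\D$.
\end{itemize}
By the second fact, the formula
\[
g\cdot x=T_gx+a\,k_{g0}
\]
defines a continuous affine action of $\cM$ on $\cH$, and $g\cdot(x+ak_w)=T_gx+ak_{gw}$. From now on $\cH$ carries this action.

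For $w\in\overline\D$, let $\gamma_w$ be the law of $\xi+ak_w$. By the first fact,
\begin{equation}\label{eq:equivariant}
g\gamma_w=\gamma_{gw}\qquad(g\in\cM,\ w\in\overline\D).
\end{equation}

The Cameron--Martin formula says that weighting a centred Gaussian process by $e^{\ell-\E\ell^2/2}$, where $\ell$ is a linear combination of its values, shifts the process by its covariance with $\ell$. Taking $\ell=a\xi(w)$, we find that for $w$ in the \emph{open} disc
\begin{equation}\label{eq:CM}
\frac{d\gamma_w}{d\gamma_0}(x)=\exp\big(a\,x(w)-t\,k(w,w)\big).
\end{equation}
We always use this continuous version of the density. Under $\gamma_b$, $b\in\T$, the variable $x(w)$ has mean $a\,k(w,b)$. This gives the identity behind Theorem~\ref{thm:realisation}:
\begin{equation}\label{eq:key}
\int_{\cH}\log\frac{d\gamma_w}{d\gamma_0}\,d\gamma_b=2t\,k(w,b)-t\,k(w,w)=t\,\log\frac{d\omega_w}{d\omega}(b)\qquad(w\in\D,\ b\in\T).
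\end{equation}

\begin{lemma}\label{lem:mixing}
If $g\in\cM$ is a hyperbolic M\"obius transformation fixing $b\in\T$, then $g$ is a mixing transformation of $(\cH,\gamma_b)$.
\end{lemma}

\begin{proof}
Translation by $ak_b$ conjugates $T_g$ on $(\cH,\gamma_0)$ to $g$ on $(\cH,\gamma_b)$. For $z,w\in\D$,
\[
\E\big[\xi(z)\,(T_g^n\xi)(w)\big]=k(z,g^{-n}w)-k(z,g^{-n}0)\longrightarrow0,
\]
because $g^{-n}w$ and $g^{-n}0$ converge to the same point of $\T$. So if $\ell,\ell'$ are finite linear combinations of evaluations, then $\E[e^{\ell(\xi)}e^{\ell'(T_g^n\xi)}]\to\E e^{\ell(\xi)}\,\E e^{\ell'(\xi)}$. The functions $e^\ell$ span a dense subspace of $L^2(\gamma_0)$.
\end{proof}

\subsection{Averaging over the circle}

The next lemma is the only place where the condition $t<1$ is needed.

\begin{lemma}\label{lem:chaos}
The measure $\bar\gamma=\int_\T\gamma_b\,d\omega(b)$ satisfies $\KL{\bar\gamma}{\gamma_0}<\infty$.
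\end{lemma}

\begin{proof}
For $n\ge0$ put $r_n=\sqrt{1-e^{-n}}$, so that $k(r_n,r_n)=n$. The measures $\bar\gamma_n=\int\gamma_{r_nb}\,d\omega(b)$ converge weakly to $\bar\gamma$. By lower semi-continuity, it suffices to bound $\KL{\bar\gamma_n}{\gamma_0}$ uniformly in $n$.

Fix $n$ and write $r=r_n$. By \eqref{eq:CM}, the density of $\bar\gamma_n$ is
\[
\phi_n(x)=\int_\T e^{a\,x(rb)-tn}\,d\omega(b).
\]
This function is invariant under rotations, so its logarithm has the same integral against every $\gamma_{rb}$. Thus
\[
\KL{\bar\gamma_n}{\gamma_0}=\E\log\phi_n(\xi+ak_r).
\]

Choose $\varepsilon>0$ with $t+\varepsilon<1$, and let
\[
\xi^*=\sup_{j\ge0}\big(a\,\xi(r_j)-\varepsilon j\big)\ge0 .
\]
For $0<\theta<\varepsilon/t$ we have $\E e^{\theta\xi^*}\le\sum_{j\ge0}e^{\theta(\theta t-\varepsilon)j}<\infty$. Hence $\E\xi^*<\infty$.

For $b\in\T\setminus\{1\}$, let $j=j(b)$ be the largest integer in $[0,n]$ with $e^{j}\le2/|1-b|$. We use the bound $-\xi^*\le\varepsilon j-a\xi(r_j)$, and the fact that $\xi(rb)-\xi(r_j)$ has variance $n+j-2k(rb,r_j)$. They give
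\begin{align*}
\E\big[e^{-\xi^*}\phi_n(\xi+ak_r)\big]
&\le\int_\T\E\exp\Big(a\xi(rb)-a\xi(r_j)+2t\,k(rb,r)-tn+\varepsilon j\Big)\,d\omega(b)\\
&=\int_\T e^{(t+\varepsilon)j}\left|\frac{1-rr_jb}{1-r^2b}\right|^{2t}d\omega(b).
\end{align*}

The last quotient has modulus at most $4$. This is clear if $j=n$. If $j<n$, then the maximality of $j$ and the inequality $|1-b|\le2|1-r^2b|$ give
\[
\big|(1-rr_jb)-(1-r^2b)\big|\le1-r_j\le e^{-j}\le\tfrac e2\,|1-b|\le e\,|1-r^2b| .
\]
So the integral is at most
\[
C_t=16\int_\T\left(\frac2{|1-b|}\right)^{t+\varepsilon}d\omega(b),
\]
which is finite because $t+\varepsilon<1$. By Jensen's inequality, $\KL{\bar\gamma_n}{\gamma_0}\le\E\xi^*+\log C_t$ for all $n$.
\end{proof}

\section{Entropy realisation for $SL(d,\R)$ and its lattices}\label{sec:realisation}

\subsection{The induced system}\label{sub:construction}

Let $I$, $i$, $I'$ and $t$ be as in Theorem~\ref{thm:realisation}. Put $Q=P_I$, $Q'=P_{I'}$ and $B=G/Q$.

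Since $i\pm1\notin I$, the group $Q$ preserves $V_{i-1}$ and $V_{i+1}$. It therefore acts on the projective line of $V_{i+1}/V_{i-1}$. The Cayley transform identifies this line with $\T$, and $PGL(2,\R)$ with $\cM$. We obtain a homomorphism $p:Q\to\cM$ such that $p(Q\cap K)$ fixes $0\in\D$. The action of $Q$ on $\T$ is transitive, and $Q'$ is the stabiliser of the point $b_0=V_i/V_{i-1}$.

Choose a Borel section $\tau:B\to K$ with $\tau(eQ)=e$, and define the cocycle
\[
\alpha(g,y)=p\big(\tau(gy)^{-1}g\,\tau(y)\big)\in\cM .
\]
The group $G$ acts on $B\times\T$ and on $X_t=B\times\cH$ by $g(y,x)=(gy,\alpha(g,y)\cdot x)$. The map $(y,p(q)b_0)\mapsto\tau(y)qQ'$ identifies the $G$-space $B\times\T$ with $G/Q'$. The measure $m_I\otimes\omega$ is $K$-invariant, so it corresponds to $m_{I'}$.

By \eqref{eq:equivariant}, the map
\[
\kappa:G/Q'=B\times\T\to\cP(X_t),\qquad\kappa(y,b)=\delta_y\otimes\gamma_b,
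\]
is $G$-equivariant. Define
\[
\eta_t=\int_{G/Q'}\kappa\,d\nu_{I'} .
\]
This measure is quasi-invariant and $\mu$-stationary, because $\nu_{I'}$ is.

\subsection{Ergodicity}

\begin{lemma}\label{lem:ergodic}
The action of $S$ on $(X_t,\eta_t)$ is ergodic.
\end{lemma}

\begin{proof}
Let $E\subseteq X_t$ be an $S$-invariant Borel set. The function $F(Sg,x)=\mathbf 1_E\big(g(eQ,x)\big)$ is well defined on $(S\backslash G)\times\cH$. For $q\in Q$ we have $q(eQ,x)=(eQ,p(q)\cdot x)$, so $F$ is invariant under
\[
(Sg,x)\mapsto(Sgq^{-1},\,p(q)\cdot x).
\]
Take $q$ diagonal, with entries $2$ and $1/2$ in positions $i$ and $i+1$, and $1$ elsewhere. It is ergodic on $S\backslash G$ by Moore's theorem, and $p(q)$ is mixing on $(\cH,\gamma_{b_0})$ by Lemma~\ref{lem:mixing}. The product transformation is therefore ergodic, and $F$ is almost everywhere equal to a constant, which is $0$ or $1$.

By equivariance, $\kappa(gQ')(E)=\int F(Sg,x)\,d\gamma_{b_0}(x)$. So $\kappa(\cdot)(E)$ equals that constant almost everywhere on $G/Q'$, and $\eta_t(E)\in\{0,1\}$.
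\end{proof}

\subsection{Computation of the entropy}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
In view of Lemma~\ref{lem:ergodic}, only the entropy remains to be computed. We apply Lemma~\ref{lem:cocycle} with the reference measure $\pi=m_I\otimes\gamma_0$.

By \eqref{eq:bounded}, $\nu_{I'}\le C\,m_I\otimes\omega$, and hence $\eta_t\le C\,m_I\otimes\bar\gamma$. Lemma~\ref{lem:chaos} then shows that $\eta_t\ll\pi$ and $\KL{\eta_t}{\pi}<\infty$.

Fix $g\in S$ and put $w=w(y)=\alpha(g,y)^{-1}0$. The measures $g^{-1}\pi$ and $g^{-1}m_{I'}$ both project to $g^{-1}m_I$ on $B$. Their conditional measures over $y$ are $\gamma_w$ and $\omega_w$ respectively. So $\pi$ is quasi-invariant, and
\begin{align*}
\sigma_\pi\big(g,(y,x)\big)&=\sigma_I(g,y)-\log\frac{d\gamma_w}{d\gamma_0}(x),\\
\sigma_{I'}\big(g,(y,b)\big)&=\sigma_I(g,y)-\log\frac{d\omega_w}{d\omega}(b).
\end{align*}
Since $\eta_t\ll\pi$, we may compute integrals against $\eta_t$ with the version \eqref{eq:CM} of the density. The section $\tau$ takes values in $K$, so $w(y)$ stays in a compact subset of $\D$. Under $\gamma_b$, the variable $x(w)$ is thus Gaussian with mean and variance bounded uniformly in $(y,b)$. Hence $\sigma_\pi(g,\cdot)\in L^1(\eta_t)$.

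By \eqref{eq:key},
\[
\int_\cH\sigma_\pi\big(g,(y,x)\big)\,d\gamma_b(x)=\sigma_I(g,y)-t\log\frac{d\omega_w}{d\omega}(b)=(1-t)\,\sigma_I(g,y)+t\,\sigma_{I'}\big(g,(y,b)\big).
\]
Integrate against $\nu_{I'}$, which projects to $\nu_I$:
\[
\int_{X_t}\sigma_\pi(g,\cdot)\,d\eta_t=(1-t)\,c_I(g)+t\,c_{I'}(g).
\]
By \eqref{eq:hI}, the right side is $\mu$-integrable, with integral $(1-t)h_I+t\,h_{I'}$. Lemma~\ref{lem:cocycle} identifies this number with $h_\mu(X_t,\eta_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:structure} shows that the spectrum is contained in the stated union.

Conversely, each $(G/P_J,\nu_J)$ is ergodic by Moore's theorem, so every $h_J$ belongs to the spectrum. Given $I\subseteq\Delta$, remove the elements of $I\setminus\ff(I)$ one at a time. This gives a chain $I=I_0\supset I_1\supset\dots\supset I_n=\ff(I)$. The element removed from $I_j$ has no neighbour in $I_j$, so Theorem~\ref{thm:realisation} places every number strictly between $h_{I_j}$ and $h_{I_{j+1}}$ in the spectrum. Hence the spectrum contains $[h_I,h_{\ff(I)}]$.
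\end{proof}

\end{document}
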